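\documentclass[12pt,3p]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\biboptions{sort&compress}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title{Minimal multipole rank of $n$-body interactions in a homonuclear
mixture of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the multipolar Hamiltonian of a homonuclear atomic mixture for
arbitrary $n$-body interactions, which may be anisotropic and may change the
internal states, and determine how many multipoles it needs. Let the atomic
angular momenta be at most $f$, and let the interaction have total tensor
rank at most $J$ in the internal variables. We prove that, for both
statistics, single-atom tensor operators of rank up to
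$\min\{2f,\lfloor[2f(n-1)+J]/n\rfloor\}$ are sufficient. This bound is
attained for all $n$, $f$ and $J$, and for bosons it is attained by a
contact interaction. For isotropic binary collisions we also find the
minimal rank and an operator basis for each process separately. Explicit
Hamiltonians are given for three-body interactions of spin-2 bosons and for
bosonic and fermionic mixtures.
\end{abstract}
\maketitle

\section{Introduction}

Ultracold atoms in optical traps retain their internal degrees of freedom,
and the order that develops in such gases is commonly described by multipole
moments \cite{KU}. An atom with total angular momentum $f$ has moments of
all ranks $K\le 2f$. Experiments now reach beyond pairwise collisions within
one internal state. They resolve the interaction between different hyperfine
components \cite{Eto,Gomez} and effective three-body and higher interactions
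in optical lattices \cite{Will,Goban}. To model these systems one needs to
know which multipoles must appear in the Hamiltonian and which can be
removed exactly.

Bulakhov, Peletminskii and Slyusarenko \cite{BPS} recently expressed the
Hamiltonian of a homonuclear mixture through irreducible spherical tensor
operators. Their construction covers isotropic pairwise interactions that
conserve the population of each internal state. For angular momenta
$f_1\le f_2$, it contains ranks up to $2f_1$ in the exchange of projections
and up to $f_1+f_2$ in the exchange of the angular momenta. Redundant
operators are eliminated there case by case, for $f_i\le 3/2$.

For a single internal state and isotropic pairwise $s$-wave scattering, the
general answer is known. The interaction is a polynomial of degree
$\lfloor f\rfloor$ in $\mathbf f_1\cdot\mathbf f_2$, so that ranks
$K\le\lfloor f\rfloor$ suffice \cite{Ho,HoYip,KU}. Three-body interactions
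have been parametrized for particular small spins
\cite{Mahmud,Mestrom,Colussi}. Kuniyoshi, Oiwa and Hayami \cite{KOH1,KOH2}
have classified fermionic many-body operators by total rank and discrete
symmetries, and have expanded two-body examples in single-particle
multipoles. We are not aware of a result that determines the single-particle
rank needed for general spin and particle number.

Here we obtain this rank. For an $n$-body interaction, $n\ge2$, of total
tensor rank at most $J$, in a mixture whose largest angular momentum is $f$,
it equals
\begin{equation}
 R=\min\left\{2f,\;\left\lfloor\frac{2f(n-1)+J}{n}\right\rfloor\right\}.
 \label{eq:R}
\end{equation}
Every such interaction can be written with multipoles of rank $K\le R$, and
some interactions cannot be written with $K<R$. The isotropic case $J=0$
gives $\lfloor f\rfloor$ for pairs, $\lfloor 4f/3\rfloor$ for triples, and
$2f-1$ for all $n\ge2f>0$.

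The derivation uses the invariant theory of binary forms
\cite{GraceYoung,KungRota}. Its closest predecessors there are Kempe's
theorem on the factorization of invariants into perfect matchings
\cite{Kempe,HMSV} and the classical reductions that extract a high power of
one bracket \cite{Jordan,GraceYoung}. In the present language, Kempe's
theorem yields $K\le2f-1$ for equal spins and $J=0$. Equation \eqref{eq:R}
requires more, namely the optimal powers of $n$ disjoint brackets at once.

The remaining sections are arranged in the following way.
Section~\ref{sec:general} defines the interaction, constructs the
Hamiltonian and proves that its rank cannot be lowered.
Section~\ref{sec:single} treats atoms in one internal state, where we
recover the known pairwise results and work out a three-body example.
Section~\ref{sec:mixture} treats binary collisions in mixtures, and
Sec.~\ref{sec:conclusion} discusses the scope of the results. Two algebraic
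steps are proved in the appendices.

\section{Hamiltonian of $n$-body interactions in a homonuclear mixture}
\label{sec:general}

\subsection{Interaction vertices and multipole densities}

As in Ref.~\cite{BPS}, an internal state $i=\{f_i,\lambda_i\}$ is specified
by the total angular momentum $f_i\le f$ and the remaining quantum numbers
$\lambda_i$. All atoms obey the same statistics, so the differences $f-f_i$
are integers. Let $\xi=(i,\mathbf p)$ combine the internal state with a
momentum or another orbital label. A general $n$-body interaction is
\begin{equation}
 H^{(n)}=\sum_{\xi,\xi'}\sum_{m,m'}
 W_{m_1\dots m_n;m'_1\dots m'_n}(\xi;\xi')\,
 a^\dagger_{\xi_1m_1}\cdots a^\dagger_{\xi_nm_n}
 a_{\xi'_nm'_n}\cdots a_{\xi'_1m'_1}.
 \label{eq:H}
\end{equation}
The incoming and outgoing internal states may differ, and the dependence on
momenta is arbitrary.

At fixed $\xi,\xi'$, the vertex $W$ splits into irreducible tensors under a
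simultaneous rotation of all internal variables. We assume that their ranks
do not exceed an integer $J$. The interactions of Ref.~\cite{BPS} have $J=0$.
Spin--orbit forces have $J=1$, and dipolar forces have $J=2$. Every vertex
is covered by $J=2nf$.

Let $T^K_\kappa$ be the spherical tensor operators between two internal
states, which are rectangular matrices in general. We use the normalization
of Ref.~\cite{BPS}: $\operatorname{Tr}[(T^K_\kappa)^\dagger T^K_\kappa]=1$,
and $(T^K_\kappa)^\dagger=(-1)^\kappa T^K_{-\kappa}$ with the two states
interchanged. The multipole densities are
\begin{equation}
 \rho^K_\kappa(\xi,\xi')=\sum_{m,m'}
 a^\dagger_{\xi m}(T^K_\kappa)_{mm'}a_{\xi'm'}.
\end{equation}
Since the tensor operators are complete, $H^{(n)}$ is a sum of normally
ordered products of $n$ densities. We call the largest $K$ in such a sum the
\emph{multipole rank} of the representation.

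The representation is not unique. The atoms are identical, so each creation
operator can be paired with any annihilation operator, and a low rank in one
pairing produces high ranks in another. For $n=2$ these relations are the
Fierz identities. Our task is to use all $n!$ pairings to make the multipole
rank as small as possible.

\subsection{Representation of tensor operators by spinor polynomials}

A multiplet with angular momentum $j$ can be realized by homogeneous
polynomials of degree $2j$ in a two-component spinor \cite{Bargmann}. The
conjugate multiplet is equivalent to it. We assign spinors $x_1,\dots,x_n$
to the outgoing legs of the vertex and $y_1,\dots,y_n$ to the incoming legs.
Then $W$ becomes a polynomial of degree $2f_v$ in the spinor of each leg
$v$. The bracket $[uv]=u^1v^2-u^2v^1$ is rotationally invariant. We need
three standard properties.

First, brackets control the multipole rank. Polynomials of degrees
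$(2f_x,2f_y)$ in $(x,y)$ contain each rank $|f_x-f_y|\le K\le f_x+f_y$ once.
Those divisible by $[xy]^k$ transform as polynomials of degrees
$(2f_x-k,2f_y-k)$. Therefore
\begin{equation}
 \text{divisibility by }[xy]^k
 \quad\Longleftrightarrow\quad
 \text{only ranks }K\le f_x+f_y-k\text{ occur in the pair }xy.
 \label{eq:div}
\end{equation}
By taking tensor products, this applies to several disjoint pairs at once.

Second, every invariant polynomial is a linear combination of \emph{bracket
monomials}, that is, products of brackets. This is the first fundamental
theorem of invariant theory \cite{KungRota}. A multiplet of vertices of rank
$J$ becomes an invariant when contracted with the monomials of degree $2J$
in an auxiliary spinor $z$. The vertices are recovered as the coefficients
of these monomials, and this preserves divisibility by $[xy]^k$.

Third, brackets satisfy the Pl\"ucker identity
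\begin{equation}
 [uu'][vv']=[uv][u'v']-[uv'][u'v],
 \label{eq:Pl}
\end{equation}
which preserves the degree in every spinor.

\subsection{Construction of the reduced Hamiltonian}
\label{ssec:construction}

We now prove that every vertex of total rank at most $J$ has the form
\begin{equation}
 W_{m_1\dots m_n;m'_1\dots m'_n}
 =\sum_{\sigma\in S_n}\;\sum_{K_1,\dots,K_n\le R}\;
 \sum_{\kappa_1,\dots,\kappa_n}
 U^{\sigma}_{K\kappa}\prod_{a=1}^n
 (T^{K_a}_{\kappa_a})_{m_am'_{\sigma(a)}},
 \label{eq:main}
\end{equation}
where $S_n$ is the permutation group and $R$ is given by Eq.~\eqref{eq:R}.

Since $R$ does not decrease with $J$, it suffices to treat a vertex of rank
exactly $J$. For $J\ge2f$ we have $R=2f$, and Eq.~\eqref{eq:main} follows
from completeness. Let $J<2f$ and put
\begin{equation}
 d=2f,\qquad q=d-R-1=\left\lceil\frac{d-J}{n}\right\rceil-1,
 \qquad\text{so that}\qquad 0\le nq<d-J.
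 \label{eq:q}
\end{equation}
For each leg define the nonnegative integer $\alpha_v=f-f_v$. The degree of
that leg is $d-2\alpha_v$. We write $\alpha(\cX)$ for the sum of $\alpha_v$
over a set $\cX$. The claim is symmetric between incoming and outgoing legs.
We may therefore assume that \emph{if some leg has $\alpha_v>0$, then some
outgoing leg does}.

For an outgoing leg $x$ and an incoming leg $y$, set
\begin{equation}
 c_{xy}=f_x+f_y-R-1=q-\alpha_x-\alpha_y,\qquad
 k_{xy}=\max\{0,c_{xy}+1\}.
\end{equation}
Call the pair $xy$ \emph{heavy} in a bracket monomial if the exponent of
$[xy]$ exceeds $c_{xy}$. In particular, a pair with $c_{xy}<0$ is always
heavy. By Eq.~\eqref{eq:div}, a heavy pair carries only ranks $K\le R$.
Hence it is enough to express every bracket monomial through monomials that
have $n$ disjoint heavy pairs.

\paragraph{A rule that creates a heavy pair}
Let $\cX$ be a set of outgoing legs and $\cY$ a set of incoming legs, with
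$c_{xy}\ge0$ on $\cX\times\cY$. Choose $x_0\in\cX$ and $y_0\in\cY$. Let
$\cC$ consist of the $|\cX|+|\cY|-1$ pairs of $\cX\times\cY$ that contain
$x_0$ or $y_0$. For a bracket monomial with arbitrary degrees $D_v$, define
\begin{gather}
 \delta_1=\frac12\sum_{v\in\cX\cup\cY}D_v
 -\frac12\sum_{v\notin\cX\cup\cY}D_v-\sum_{xy\in\cC}c_{xy},\nonumber\\
 \delta_2=D_{x_0}-\sum_{y\in\cY}c_{x_0y},\qquad
 \delta_3=D_{y_0}-\sum_{x\in\cX}c_{xy_0},
 \label{eq:delta}
\end{gather}
where the sum over $v\notin\cX\cup\cY$ includes $z$. Suppose that
$\delta_1>0$, $\delta_2>0$, and one of the following conditions holds:
\begin{itemize}
\item[(a)] $\delta_3>0$;
\item[(b)] $|\cX|=1$;
\item[(c)] $\delta_3=0$, $|\cX|\ge3$, and $c_{xy_0}\ge1$ for all $x\in\cX$.
\end{itemize}
Then the monomial is a linear combination of monomials of the same degrees,
each with a heavy pair in $\cC$. This rule is proved in \ref{app:rule}.

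\paragraph{Choice of the sets}
We combine the rule with the alternating paths of matching theory \cite{LP}.
Let $\cM$ be a bracket monomial, and let $\mu$ be a largest set of disjoint
heavy pairs in it. We call $\mu$ a matching and suppose that its size $\nu$
is less than $n$.

Start from an unmatched incoming leg and repeat the following step. If a
heavy pair joins an incoming leg already reached to a new outgoing leg, add
that outgoing leg and then its partner in $\mu$. The partner always exists.
Otherwise, interchanging matched and unmatched pairs along the path from the
starting leg would enlarge $\mu$.

When the process stops, let $\cY$ be the set of incoming legs reached,
including the starting one. Choose $\mu$ and the starting leg so that
$\tau=|\cY|$ is as large as possible. Exactly $\tau-1$ outgoing legs have
been reached. Let $\cX$ be the set of the other outgoing legs. Then
\begin{equation}
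 |\cX|+|\cY|=n+1.
 \label{eq:Hall}
\end{equation}
No pair in $\cX\times\cY$ is heavy, and thus $c_{xy}\ge0$ on this set. Take
for $x_0$ an unmatched outgoing leg, which necessarily lies in $\cX$. Take
for $y_0$ the incoming leg reached last.

Call a pair \emph{reserved} if it belongs to $\mu$ or was used to add an
outgoing leg. Every reserved pair is heavy and has exactly one leg in
$\cX\cup\cY$. We factorize
\begin{equation}
 \cM=G\cM',\qquad G=\prod_{xy\ \text{reserved}}[xy]^{k_{xy}},
\end{equation}
and check the conditions of the rule for $\cM'$.

\paragraph{Verification of the conditions}
Removing $G$ lowers the two degree sums in $\delta_1$ equally. By
Eq.~\eqref{eq:Hall}, half their difference is at least
$d-J-\alpha(\cX\cup\cY)$. The $n$ pairs of $\cC$ cover every leg of
$\cX\cup\cY$, so that $\sum_{\cC}c_{xy}\le nq-\alpha(\cX\cup\cY)$. Therefore
\begin{equation}
 \delta_1\ge d-J-nq>0.
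\end{equation}
No reserved pair contains $x_0$, and $0\le c_{x_0y}\le q-\alpha_{x_0}$ for
$y\in\cY$. Since $|\cY|\le n$ and $n\ge2$,
\begin{equation}
 \delta_2\ge d-2\alpha_{x_0}-n(q-\alpha_{x_0})\ge d-nq>0.
\end{equation}
If $|\cY|=1$, no reserved pair contains $y_0$, and the same estimate gives
(a). If $|\cX|=1$, condition (b) holds.

It remains to consider $2\le|\cX|\le n-1$. The leg $y_0$ then belongs to
exactly one reserved pair, the one with its partner $\bar x\notin\cX$ in
$\mu$. Put $\beta=\alpha_{y_0}\le q$ and
$\gamma=\min\{\alpha_{\bar x},q+1-\beta\}$. Then
$k_{\bar xy_0}=q+1-\beta-\gamma$, and
\begin{align}
 \delta_3&=d-2\beta-(q+1-\beta-\gamma)-|\cX|(q-\beta)+\alpha(\cX)
 \nonumber\\
 &=(d-nq-1)+(n-1-|\cX|)\,q+(|\cX|-1)\,\beta+\alpha(\cX)+\gamma .
 \label{eq:slack}
\end{align}
All five terms are nonnegative, so (a) holds unless all of them vanish.

Suppose that they vanish. Then $d=nq+1$, and Eq.~\eqref{eq:q} gives $J=0$.
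We also have $q\ge1$. Indeed, for $q=0$ every leg would have degree one and
every $k_{xy}$ would equal one, whereas $\bar x$ belongs to two reserved
pairs. It follows that $|\cX|=n-1$ and that every outgoing leg has
$\alpha_v=0$. By our assumption, all legs then have $\alpha_v=0$, and
$c_{xy}=q\ge1$. For $n\ge4$ this is condition (c). The only case left is
\begin{equation}
 n=3,\qquad J=0,\qquad d=3q+1,\qquad f_v=f\ \text{for all six legs}.
 \label{eq:exception}
\end{equation}
For these parameters Eq.~\eqref{eq:main} is proved directly in
\ref{app:three}.

\paragraph{Completion of the proof}
In all other cases the rule expresses $\cM$ through monomials $G\cM''$ with
a heavy pair $xy\in\cX\times\cY$. The factor $G$ keeps every reserved pair
heavy. If $G\cM''$ has a matching larger than $\mu$, then $\nu$ has
increased. If it does not, $\mu$ is still a largest matching. All legs of
$\cY$ can still be reached, and so can $x$ and its partner, which lies
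outside $\cY$. In that case $\tau$ has increased.

Thus $(\nu,\tau)$ increases in lexicographic order in every resulting term.
Both numbers are at most $n$, so repeating the step ends with monomials that
have $\nu=n$. This proves Eq.~\eqref{eq:main}.

Substitution into Eq.~\eqref{eq:H} gives the Hamiltonian
\begin{equation}
 H^{(n)}=\sum_{\xi,\xi'}\sum_{\sigma\in S_n}\eta_\sigma
 \sum_{K_1,\dots,K_n\le R}\;\sum_{\kappa_1,\dots,\kappa_n}
 U^\sigma_{K\kappa}(\xi;\xi')\;
 \no{\prod_{a=1}^n\rho^{K_a}_{\kappa_a}(\xi_a,\xi'_{\sigma(a)})}\,,
 \label{eq:Hred}
\end{equation}
where colons denote normal ordering, $\eta_\sigma=1$ for bosons, and
$\eta_\sigma=\operatorname{sgn}\sigma$ for fermions. Equation
\eqref{eq:Hred} is an exact operator identity.

The map $U\mapsto W$ in Eq.~\eqref{eq:main} commutes with rotations. Taking
$U$ orthogonal to its kernel makes $U$ a linear and rotationally covariant
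function of $W$. Hence an isotropic vertex gives scalar couplings of the
densities, and a contact vertex gives products of local densities with
constant coefficients. For finite-range forces, $U$ generally depends on all
the momenta. If $H^{(n)}$ is Hermitian, averaging Eq.~\eqref{eq:Hred} with
its adjoint makes this explicit without changing any rank.

\subsection{Optimality of the multipole rank}

Consider $n$ atoms in an internal state with angular momentum $f$. Let
$P^{nf}$ project onto their maximal total angular momentum, and let
$F_-=F_x-iF_y$ be the total lowering operator. For $0\le J\le2nf$ the vertex
\begin{equation}
 W=(F_-)^JP^{nf}
 \label{eq:witness}
\end{equation}
has total rank $J$. We show that it needs multipoles of rank $R$.

Write $(s)_+=\max\{s,0\}$ and $k=2f-R=\lceil(2f-J)_+/n\rceil$. Choose the
incoming projections $m'_b=f-s_b$, where the integers $0\le s_b\le k$ add up
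to $(2f-J)_+$. Choose the outgoing projections $m_1=-f$ and $m_a=f-r_a$ for
$a\ge2$, where the integers $0\le r_a\le2f$ add up to $(J-2f)_+$. Then
$\sum_b m'_b-\sum_a m_a=J$. Every product state has a positive overlap with
the state $|nf,M\rangle$ of the same total projection. Therefore
$W_{m;m'}>0$.

On the other hand, each term of Eq.~\eqref{eq:main} contains a factor
$(T^{K_1}_{\kappa_1})_{-f,m'_b}$. This factor vanishes unless
\begin{equation}
 K_1\ge f+m'_b\ge 2f-k=R.
\end{equation}
Thus no expansion with all ranks below $R$ reproduces this matrix element.
The same conclusion holds for the Hermitian vertex $W+W^\dagger$.

The obstruction survives second quantization. Place the atoms in $n$ distinct
orbitals, for either statistics, or place $n$ bosons in one orbital. The
matrix element of $H^{(n)}$ between the two corresponding Fock states is a
nonzero multiple of $W_{m;m'}$. In the second case this follows from the
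symmetry of the vertex \eqref{eq:witness}. A normally ordered product of $n$
densities connecting these states must annihilate all incoming atoms and
create an atom with $m=-f$. One of its factors then has $K\ge R$. Hence
Eq.~\eqref{eq:R} is optimal for both statistics, and for bosons it is
optimal even among contact interactions.

\section{Gas of atoms in a single internal state}
\label{sec:single}

For contact interactions within one internal state, all pairings in
Eq.~\eqref{eq:Hred} produce the same family of operators. The Hamiltonian
density is then a normally ordered polynomial of degree $n$ in the local
multipoles with $K\le R$. In particular, the mean-field interaction energy
of a condensate is a function of these moments alone.

\subsection{Bosonic and fermionic gases with pairwise interactions}

For $n=2$ and $J=0$ we obtain the $\lfloor f\rfloor+1$ scalars
$\sum_\kappa(-1)^\kappa\no{\rho^K_\kappa\rho^K_{-\kappa}}$ with
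$K\le\lfloor f\rfloor$. Their number equals the number of even channels $F$,
so they form a basis. This reproduces Refs.~\cite{Ho,HoYip} and the
reductions for $f=1/2$, $1$ and $3/2$ in Ref.~\cite{BPS}.

Anisotropy of rank $J=2$ costs at most one more multipole, since
$R=\min\{2f,\lfloor f\rfloor+1\}$. For bosonic dysprosium, with $f=8$, the
ranks $10\le K\le16$ can be removed from every pairwise interaction of this
type.

\subsection{Bosonic gas with three-body interactions}

For $n=3$ and $J=0$ we have $R=\lfloor4f/3\rfloor$. For $f=1$ only the
particle and spin densities enter, in agreement with
Refs.~\cite{Mahmud,Mestrom}. For $f=3$ the rank $K=4$ is necessary and
sufficient, although pairwise interactions stop at $K=3$.

For $f=2$ we find $R=2$, so three-body forces introduce no multipoles beyond
those of the pairwise interaction. Let $\rho$, $S_i$ and $Q_{ik}$ be the
local densities built from the matrices $1$, $f_i$ and
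$\frac12(f_if_k+f_kf_i)-2\delta_{ik}$, with Cartesian indices $i,k$.
Densities commute under normal ordering, which leaves five cubic scalars:
\begin{equation}
 (O_1,\dots,O_5)=\bigl(\no{\rho^3},\ \no{\rho\,\mathbf S^2},\
 \no{\rho\operatorname{Tr}Q^2},\ \no{\mathbf SQ\mathbf S},\
 \no{\operatorname{Tr}Q^3}\bigr).
\end{equation}
The symmetric states of three atoms contain each of the five channels
$F=0,2,3,4,6$ once. Hence the $O_s$ form a basis. The contact vertex
$\frac16\sum_Fg_FP^F$ gives
\begin{equation}
 H^{(3)}=\frac16\int d\mathbf x\sum_{F}\sum_{s=1}^5 g_FA^{Fs}O_s .
\end{equation}

Since this expansion is known to exist, its coefficients can be fixed by
five spinors $\zeta$. Table~\ref{tab} lists their moments and the channel
weights $p_F=\|P^F\zeta^{\otimes3}\|^2$, which follow from the
Clebsch--Gordan coefficients. Solving $p_F=\sum_sA^{Fs}O_s(\zeta)$ at
$\rho=1$ gives, with rows $F=0,2,3,4,6$,
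\begin{equation}
 \renewcommand{\arraystretch}{1.4}
 A=\left(\begin{array}{rrrrr}
 \frac{4}{35}&-\frac{9}{140}&-\frac{1}{70}&\frac{9}{280}&-\frac{1}{210}\\
 0&-\frac{3}{28}&\frac{1}{14}&0&0\\
 \frac{2}{5}&-\frac{1}{40}&-\frac{1}{20}&-\frac{1}{80}&\frac{1}{60}\\
 \frac{18}{55}&\frac{183}{3080}&-\frac{3}{140}&-\frac{39}{880}&-\frac{3}{220}\\
 \frac{61}{385}&\frac{211}{1540}&\frac{1}{70}&\frac{19}{770}&\frac{2}{1155}
 \end{array}\right).
\end{equation}
This matrix obeys the required sum rules $\sum_FA^{Fs}=\delta_{s1}$ and
$\sum_FF(F+1)A^{Fs}=18\delta_{s1}+6\delta_{s2}$.

\begin{table}[htb]
\centering
\begin{tabular}{c|cccc|c}
$\zeta$&$\mathbf S^2$&$\operatorname{Tr}Q^2$&$\mathbf SQ\mathbf S$&
$\operatorname{Tr}Q^3$&$770\,(p_0,p_2,p_3,p_4,p_6)$\\\hline
$(|2\rangle+\sqrt2\,|{-1}\rangle)/\sqrt3$&0&0&0&0&$(88,0,308,252,122)$\\
$|0\rangle$&0&6&0&$-6$&$(44,330,0,216,180)$\\
$(|2\rangle+|{-2}\rangle)/\sqrt2$&0&6&0&6&$(0,330,154,90,196)$\\
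$|1\rangle$&1&$3/2$&$-1$&$-3/4$&$(0,0,231,315,224)$\\
$|2\rangle$&4&6&8&6&$(0,0,0,0,770)$
\end{tabular}
\caption{Multipole invariants and three-body channel weights of five spin-2
states.}
\label{tab}
\end{table}

\section{Binary collisions of atoms in different internal states}
\label{sec:mixture}

Equation \eqref{eq:R} is the optimal rank for the mixture as a whole. For an
isotropic binary process $(f'_1,f'_2)\to(f_1,f_2)$ we can also find the
optimal rank of that particular vertex. Let $\cN\ge1$ be the number of
channels $F$ common to the two pairs. The direct and exchange structures are
\begin{equation}
 D^K=\sum_\kappa(-1)^\kappa(T^K_\kappa)_{m_1m'_1}(T^K_{-\kappa})_{m_2m'_2},
 \qquad
 E^K=\sum_\kappa(-1)^\kappa(T^K_\kappa)_{m_1m'_2}(T^K_{-\kappa})_{m_2m'_1}.
\end{equation}
Each family is a basis of the $\cN$-dimensional space of isotropic vertices.
Their ranks are consecutive and start, respectively, from
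\begin{equation*}
 K_D=\max\{|f_1-f'_1|,|f_2-f'_2|\},\qquad
 K_E=\max\{|f_1-f'_2|,|f_2-f'_1|\}.
\end{equation*}

To compare the two families we use an elementary case of the argument known
as Jordan's lemma \cite{GraceYoung}. Put $X=[x_1y_1][x_2y_2]$ and
$Y=[x_1y_2][x_2y_1]$, so that $[x_1x_2][y_1y_2]=X-Y$. In a bracket monomial
on four legs, the degrees fix the difference between the exponents of any
two disjoint brackets. Every monomial is therefore a fixed factor $C$ times
powers of $X$, $Y$ and $X-Y$, with a fixed sum of exponents. Consequently,
\begin{equation}
 e_a=C\,X^aY^{\cN-1-a},\qquad a=0,\dots,\cN-1,
\end{equation}
is a basis of the isotropic vertices.

By Eq.~\eqref{eq:div}, the $a$ highest direct ranks are absent from $e_a$.
Counting dimensions, the $r$ lowest $D^K$ span the same space as the $e_a$
with $a\ge\cN-r$. Similarly, the $r'$ lowest $E^K$ span the same space as
the $e_a$ with $a<r'$. Hence, for $0\le r,r'\le\cN$, \emph{these structures
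span all isotropic vertices if and only if $r+r'\ge\cN$, and they form a
basis if $r+r'=\cN$}.

A cutoff $K\le R_2$ is thus sufficient exactly when
$(R_2-K_D+1)_++(R_2-K_E+1)_+\ge\cN$. The smallest solution is
\begin{equation}
 R_2=\min\left\{K_D+\cN-1,\;K_E+\cN-1,\;
 \left\lfloor\frac{K_D+K_E+\cN-1}{2}\right\rfloor\right\}.
\end{equation}
The collisions considered in Ref.~\cite{BPS} have $f'_1=f_1\le f_2=f'_2$.
Then $\cN=2f_1+1$, $K_D=0$ and $K_E=f_2-f_1$, which gives
\begin{equation}
 R_2=\min\left\{2f_1,\left\lfloor\frac{f_1+f_2}{2}\right\rfloor\right\}.
 \label{eq:elastic}
\end{equation}
For the hyperfine states $f_1=3$ and $f_2=4$ of cesium, $R_2=3$. The direct
and exchange expansions taken separately extend to ranks 6 and 7.

Before turning to examples, we specify the $s$-wave channels. For two
distinct internal states, the products of field operators
$\psi_{1m_1}(\mathbf x)\psi_{2m_2}(\mathbf x)$ are linearly independent.
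Their coupling to total angular momentum $F$ is therefore nonzero for every
$f_2-f_1\le F\le f_1+f_2$, and a contact vertex $\sum_Fg_FP^F$ has $2f_1+1$
independent couplings. The parity restriction on $f_1+f_2-F$ applies only
when the two internal states coincide.

\subsection{Bosonic mixture with $f_1=1$, $f_2=2$}

This case is realized in $^{87}$Rb \cite{Eto,Gomez,Irikura}. Equation
\eqref{eq:elastic} gives $R_2=1$, with the basis $1$,
$\mathbf f_1\cdot\mathbf f_2$, $E^1$. The standard recoupling formula
\cite{Varshalovich} reads
\begin{equation}
 E^K=(2K+1)\sum_F
 \begin{Bmatrix}f_1&f_2&K\\f_1&f_2&F\end{Bmatrix}P^F .
\end{equation}
In the channels $F=1,2,3$, the eigenvalues of $E^1$ are
$\frac1{10},-\frac3{10},\frac35$, and those of
$\mathbf f_1\cdot\mathbf f_2$ are $-3,-1,2$. The intercomponent contact
interaction is therefore
\begin{gather}
 H_{12}=\int d\mathbf x\;\no{\Bigl[b_0\,\rho_1\rho_2
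 +b_1\,\mathbf S_1\cdot\mathbf S_2
 +b_E\sum_\kappa\rho^1_\kappa(2,1)^\dagger\rho^1_\kappa(2,1)\Bigr]}\,,
 \\
 b_0=\frac{2g_2+g_3}{3},\qquad
 b_1=\frac{-9g_1+5g_2+4g_3}{30},\qquad
 b_E=\frac{3g_1-5g_2+2g_3}{3}.\nonumber
\end{gather}
Here $\rho_i$ and $\mathbf S_i$ are the particle and spin densities of
component $i$, and $\rho^1_\kappa(2,1)$ is the local transition dipole. No
quadrupole is needed. The identity
$E^1=P^1+\frac3{10}\mathbf f_1\cdot\mathbf f_2$ converts this expression
into the projector form of Refs.~\cite{Irikura,Gomez}.

\subsection{Fermionic mixture with $f_1=1/2$, $f_2=3/2$}

Here $\cN=2$ and $R_2=1$. The eigenvalues of $\mathbf f_1\cdot\mathbf f_2$
for $F=1,2$ are $-\frac54$ and $\frac34$, so that
\begin{equation}
 H_{12}=\int d\mathbf x\left[\frac{3g_1+5g_2}{8}\,\rho_1\rho_2
 +\frac{g_2-g_1}{2}\,\mathbf S_1\cdot\mathbf S_2\right].
\end{equation}
In Ref.~\cite{BPS} the channel $F=2$ of this mixture is treated as closed
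for $s$-wave scattering. By the argument above it is open, and $g_2$ must be
retained. For example, atoms with $m_1=1/2$ and $m_2=3/2$ occupy orthogonal
internal states and scatter entirely in this channel.

\section{Conclusion}
\label{sec:conclusion}

We have extended the multipolar Hamiltonian of a homonuclear mixture from
isotropic pairwise collisions to arbitrary $n$-body interactions, including
anisotropic and state-changing ones. The resulting Hamiltonian
\eqref{eq:Hred} contains only ranks up to the value \eqref{eq:R}, and the
vertex \eqref{eq:witness} shows that no smaller value works in general. For
isotropic binary collisions, the minimal rank and a basis have been found
for each process.

The construction relies only on angular-momentum algebra and on the identity
of the atoms. It applies equally to continuum and lattice models, with
coupling constants supplied by scattering theory or experiment. Two
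questions are not settled here. First, the operators in Eq.~\eqref{eq:Hred}
span the interactions but are not in general independent. Second, for
fermions with purely contact interactions the bound remains valid, but the
Pauli principle can lower the rank further. For instance, $n=2f+1$ fermions
in one internal state and one orbital need only $K=0$. We have not
determined the optimal rank within this restricted class for general $n$
and $J$.

\appendix

\section{Proof of the rule that creates a heavy pair}
\label{app:rule}

Consider a monomial that satisfies the conditions stated after
Eq.~\eqref{eq:delta} and has no heavy pair in $\cC$. Let $N$ be the number
of its brackets that belong to $\cC$, counted with multiplicity. Then
$N\le\sum_{\cC}c_{xy}$. We show that the monomial is a combination of
monomials each of which has a larger $N$ or a heavy pair in $\cC$. The
conditions depend only on the degrees, which Eq.~\eqref{eq:Pl} preserves.
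Since $N$ is bounded, iteration then proves the rule.

Because $\delta_2>0$, the monomial contains a bracket $[x_0u]$ with
$u\notin\cY$. Next, the number of brackets with both legs in $\cX\cup\cY$ is
at least half the difference of the degree sums in Eq.~\eqref{eq:delta}.
Because $\delta_1>0$, one of these brackets lies outside $\cC$. There are
three cases.

\emph{1. The monomial contains $[yy']$ with $y,y'\in\cY$.} We use
\begin{equation}
 [yy'][x_0u]=[yx_0][y'u]-[yu][y'x_0].
\end{equation}
Neither bracket on the left belongs to $\cC$, while each term on the right
contains a bracket of $\cC$. Thus $N$ increases.

\emph{2. The monomial contains $[xx']$ with $x,x'\in\cX$.} If it also
contains $[y_0v]$ with $v\notin\cX$, we use
\begin{equation}
 [xx'][y_0v]=[xy_0][x'v]-[xv][x'y_0],
 \label{eq:move}
\end{equation}
and $N$ again increases in both terms.

If there is no such bracket, all brackets at $y_0$ lead to $\cX$, so that
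$\delta_3\le0$. Conditions (a) and (b) both fail, and hence (c) holds. The
exponent of each bracket joining $y_0$ to $\cX$ then equals its limit
$c_{xy_0}\ge1$. Since $|\cX|\ge3$, we can apply Eq.~\eqref{eq:move} with
$v\in\cX$ distinct from $x$ and $x'$. The pair $xy_0$ becomes heavy in the
first term, and $x'y_0$ in the second.

\emph{3. Neither of these cases occurs.} The monomial then contains $[xy]$
with $x\in\cX\setminus\{x_0\}$ and $y\in\cY\setminus\{y_0\}$, and
$u\notin\cX\cup\cY$. We use
\begin{equation}
 [xy][x_0u]=[xx_0][yu]-[xu][yx_0].
\end{equation}
In the second term $N$ increases. In the first term the exponents on $\cC$
are unchanged and the bracket $[xx_0]$ appears, so case 2 applies to it.
This completes the proof.

\section{The remaining three-body case}
\label{app:three}

Assume the parameters \eqref{eq:exception}. We first follow the proof of
Kempe's theorem given in Ref.~\cite{HMSV}. All six legs have degree $d$, so
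a bracket monomial contains equally many brackets of the types $[xx']$ and
$[yy']$. Equation \eqref{eq:Pl} removes them in pairs. Each remaining
monomial defines a bipartite multigraph in which every leg has degree $d$.
By K\"onig's theorem \cite{LP}, such a graph is a union of $d$ perfect
matchings. Hence the vertex is a homogeneous polynomial of degree $d$ in the
six quantities
\begin{equation}
 t_\sigma=\operatorname{sgn}\sigma\prod_{a=1}^3[x_ay_{\sigma(a)}],
 \qquad \sigma\in S_3 .
\end{equation}
Their sum is the determinant of the $3\times3$ matrix $[x_ay_b]$. It
vanishes because the spinors have two components.

The next step is the angular-momentum form of a known argument
\cite{Stanley,Proctor}. Regard the $t_\sigma$ for a moment as independent
variables, and work modulo the powers $t_\sigma^{q+1}$. After rescaling, the
monomials $t_\sigma^r$ with $0\le r\le q$ are the states of a spin $q/2$
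with projection $r-q/2$, and multiplication by $t_\sigma$ is the raising
operator. Multiplication by $\sum_\sigma t_\sigma$ is then the total raising
operator of six such spins.

Degrees $3q$ and $3q+1=d$ correspond to total projections $0$ and $1$. In
any finite-dimensional representation, the raising operator maps the states
of projection $0$ onto those of projection $1$. Every homogeneous polynomial
of degree $d$ can therefore be written as
\begin{equation}
 B\sum_\sigma t_\sigma+\sum_\sigma B_\sigma\,t_\sigma^{\,q+1}
\end{equation}
with homogeneous polynomials $B$ and $B_\sigma$. When the brackets are
substituted back, the first term vanishes. Each remaining monomial has three
disjoint heavy pairs, which proves Eq.~\eqref{eq:main} in this case.

\begin{thebibliography}{99}

\bibitem{KU} Y.~Kawaguchi and M.~Ueda, Phys. Rep. \textbf{520}, 253 (2012).

\bibitem{Eto} Y.~Eto, H.~Shibayama, H.~Saito, and T.~Hirano, Phys. Rev. A
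\textbf{97}, 021602 (2018).

\bibitem{Gomez} P.~Gomez, C.~Mazzinghi, F.~Martin, S.~Coop, S.~Palacios, and
M.~W.~Mitchell, \emph{Interferometric measurement of interhyperfine
scattering lengths in $^{87}$Rb}, arXiv:1904.07617 (2019).

\bibitem{Will} S.~Will \emph{et al.}, Nature \textbf{465}, 197 (2010).

\bibitem{Goban} A.~Goban \emph{et al.}, Nature \textbf{563}, 369 (2018).

\bibitem{BPS} M.~Bulakhov, A.~S.~Peletminskii, and Yu.~V.~Slyusarenko,
\emph{Multipolar exchange in a many-body homonuclear mixture of atoms in
different internal states}, arXiv:2605.22375 (2026).

\bibitem{Ho} T.-L.~Ho, Phys. Rev. Lett. \textbf{81}, 742 (1998).

\bibitem{HoYip} T.-L.~Ho and S.~Yip, Phys. Rev. Lett. \textbf{82}, 247
(1999).

\bibitem{Mahmud} K.~W.~Mahmud and E.~Tiesinga, Phys. Rev. A \textbf{88},
023602 (2013), arXiv:1304.7565.

\bibitem{Mestrom} P.~M.~A.~Mestrom \emph{et al.}, \emph{Three-body spin
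mixing in spin-1 Bose-Einstein condensates}, arXiv:2105.04497 (2021).

\bibitem{Colussi} V.~E.~Colussi, C.~H.~Greene, and J.~P.~D'Incao,
\emph{Universal few-body physics in resonantly interacting spinor
condensates}, arXiv:1507.08954 (2015).

\bibitem{KOH1} S.~Kuniyoshi, R.~Oiwa, and S.~Hayami, \emph{Theory of
many-body multipole operators in single-centered electron systems: two-body
toroidal monopoles in spinless orbitals}, arXiv:2603.10620 (2026).

\bibitem{KOH2} S.~Kuniyoshi, R.~Oiwa, and S.~Hayami, \emph{Sixteenfold
classification of many-body multipoles from rotation-compatible canonical
symmetries}, arXiv:2607.09395 (2026).

\bibitem{GraceYoung} J.~H.~Grace and A.~Young, \emph{The Algebra of
Invariants} (Cambridge University Press, 1903).

\bibitem{KungRota} J.~P.~S.~Kung and G.-C.~Rota, Bull. Amer. Math. Soc.
\textbf{10}, 27 (1984).

\bibitem{Kempe} A.~B.~Kempe, Proc. London Math. Soc. \textbf{25}, 343
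(1894).

\bibitem{HMSV} B.~Howard, J.~Millson, A.~Snowden, and R.~Vakil, \emph{The
ideal of relations for the ring of invariants of $n$ points on the line},
arXiv:0909.3230 (2009).

\bibitem{Jordan} C.~Jordan, J. Math. Pures Appl. (3) \textbf{2}, 177 (1876).

\bibitem{Bargmann} V.~Bargmann, Rev. Mod. Phys. \textbf{34}, 829 (1962).

\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}
(North-Holland, 1986).

\bibitem{Irikura} N.~Irikura, Y.~Eto, T.~Hirano, and H.~Saito, Phys. Rev. A
\textbf{97}, 023622 (2018).

\bibitem{Varshalovich} D.~A.~Varshalovich, A.~N.~Moskalev, and
V.~K.~Khersonskii, \emph{Quantum Theory of Angular Momentum} (World
Scientific, 1988).

\bibitem{Stanley} R.~P.~Stanley, SIAM J. Algebraic Discrete Methods
\textbf{1}, 168 (1980).

\bibitem{Proctor} R.~A.~Proctor, SIAM J. Algebraic Discrete Methods
\textbf{3}, 275 (1982).

\end{thebibliography}

\end{document}
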